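# A Bernstein inequality for powers of a random matrix, with applications to eigenvalue and eigenvector estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy of spectral estimators is governed by the bilinear forms $x^\top H^ky$ of the noise matrix $H$. Yan and Levin (2025) bounded these forms with improved dependence on coherence, at the price of a factor $(\log n)^{O(k)}$. Their bound requires $k\le 20\log n$, symmetrically distributed entries and a limit on sparsity. We remove the factor and all three restrictions. The result extends Bernstein's inequality to all powers of $H$ simultaneously, in every dimension and at every confidence level. Its exponential growth rate is sharp, and both of its terms are necessary. A companion theorem assumes only finite variances and covers sparse matrices of bounded average degree. We deduce eigenvalue and eigenvector bounds that hold down to the spectral threshold and contain no extra logarithms and no condition number.

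## 1 INTRODUCTION

Denoising, matrix completion and network estimation all lead to the model
$$M=M^\star+H,\tag{1}$$
in which a symmetric low-rank matrix $M^\star\in\mathbb R^{n\times n}$ is observed through noise $H$ with independent entries. One estimates the eigenvalues and eigenvectors of $M^\star$ by those of $M$. A Neumann series expresses the errors through the quantities $x^\top H^ky$, where $x,y$ are deterministic unit vectors. For $k=1$, Bernstein's inequality describes their size, including the effect of localization in $x$ and $y$. This paper proves the corresponding inequality for every $k$.

### 1.1 Background and notation

Write $M^\star=U^\star\Lambda^\star U^{\star\top}$, where $U^\star\in\mathbb R^{n\times r}$ has orthonormal columns and $\Lambda^\star=\operatorname{diag}(\lambda_1^\star,\dots,\lambda_r^\star)$. Set $\lambda^\star_{\min}=\min_j|\lambda_j^\star|>0$. The coherence of $M^\star$ is $\mu=n\max_{i,j}|U^\star_{ij}|^2$. For unit vectors $x,y$, the analogous quantity is
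$$\omega=\|x\|_\infty\|y\|_\infty\in[1/n,1].$$

Suppose that the entries of $H$ are centered, bounded by $B$, and of variance at most $\sigma^2$. In the bounds of Chen et al. (2021), which Cheng et al. (2021) developed further, coherence multiplies the contributions of both $\sigma$ and $B$. Yan and Levin (2025, Theorem 3 and Remark 3) detached it from $\sigma$. They showed that with high probability, for $2\le k\le20\log n$,
$$|x^\top H^ky|\lesssim C^k\log^2 n\,\max\Big\{\sigma(\sigma\sqrt n)^{k-1}\log^{3k/2}n,\ \ \omega\,(B\log^3n)^k\Big\}.\tag{2}$$
They assume that the entries have symmetric laws and that $B\ll\sigma\sqrt{n/\log^3n}$. They conjecture that the symmetry assumption and the extra logarithms can be removed.

We prove both conjectures. By Theorem 2 below, for every $t\ge1$ and $\epsilon\in(0,1]$, with probability at least $1-e^{-t}$,
$$|x^\top H^ky|\le C_\epsilon\,\sigma\sqrt t\,\rho^{k-1}+\omega\,(C_\epsilon Bt)^k\quad\text{for all }k\ge1,\qquad \rho=\max\{(1+\epsilon)\sigma\sqrt n,\ C_\epsilon B\sqrt t\}.\tag{3}$$
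The theorem also covers unbounded entries and variance profiles. Because the rate is $(1+\epsilon)\sigma\sqrt n$, the Neumann series can be summed just outside the disc of the circular law.

That threshold is familiar from random matrix theory. Tao (2013) located the outliers of perturbed i.i.d. matrices, and Rajagopalan (2015) studied their fluctuations. Han (2024) proved convergence of the outliers, without a rate, for heavy-tailed and sparse entries. Bao et al. (2025) found detection thresholds under variance profiles. Bordenave et al. (2023) did so for very sparse matrix completion, with error bounds that depend on coherence. The spectral radius of $H$ itself is treated by Benaych-Georges et al. (2020), Bordenave et al. (2022), Coste (2023), Hachem and Louvaris (2025) and Han (2025). Our statements about the spectral radius overlap with these works. Our contribution is the non-asymptotic control of the bilinear forms.

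Section 2 gives the assumptions, Section 3 the concentration results, and Section 4 their consequences for (1). Section 5 describes what remains open. All proofs are in the appendices.

**Notation.** We write $\|\cdot\|$ for the operator norm, $\operatorname{spr}$ for the spectral radius, and $\|Z\|_{L^p}=(\mathbb E|Z|^p)^{1/p}$. The largest Euclidean norm of a row of $U^\star$ is $\|U^\star\|_{2,\infty}\le\sqrt{\mu r/n}$. The vectors $x,y,a\in\mathbb R^n$ are deterministic and have unit length. Unless stated otherwise, constants $C$ depend only on $\epsilon\in(0,1]$.

## 2 MODEL AND ASSUMPTIONS

### 2.1 Assumptions

**Assumption 1.** The entries of $H$ are real, independent and centered. There are numbers $\alpha\in[1/2,1]$, $\ 0<\sigma\le B$ and $\sigma_{ij}\in[0,\sigma]$ such that
$$|\mathbb EH_{ij}^m|\le(m!/2)^\alpha\,\sigma_{ij}^2B^{m-2}\qquad\text{for all integers }m\ge2.$$

Bernstein's moment condition gives Assumption 1 with $\alpha=1$. Entries bounded by $B$ satisfy it with $\alpha=1/2$. So do Gaussian entries, with $B=\sigma$. We put
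$$\nu^2=\max\Big\{\max_i\sum_j\sigma_{ij}^2,\ \max_j\sum_i\sigma_{ij}^2\Big\}\le n\sigma^2 .$$
The $\sigma_{ij}$ are only upper bounds, so one may always take $\sigma_{ij}=\sigma$ and $\nu=\sigma\sqrt n$.

**Example 1 (Matrix completion).** Let $M^\star=\lambda^\star u^\star u^{\star\top}$. Independently for each entry, let $M_{ij}=M^\star_{ij}/\pi$ with probability $\pi$, and $M_{ij}=0$ otherwise. The noise is in general not symmetrically distributed. Assumption 1 holds with $\alpha=1/2$, $\sigma_{ij}=|M_{ij}^\star|/\sqrt\pi$ and
$$\sigma=\frac{|\lambda^\star|\mu}{n\sqrt\pi},\qquad B=\frac{|\lambda^\star|\mu}{n\pi},\qquad\nu=|\lambda^\star|\sqrt{\frac{\mu}{n\pi}}.$$

### 2.2 Preliminaries

We use two elementary norm estimates.

**Lemma 1.** *Let $X$ be a finite matrix with nonnegative entries.*

*(a) $\|X\|^2\le\max_v\sum_{u:X(u,v)\ne0}\sum_{v'}X(u,v')^2$.*

*(b) $\|X\|^2$ is at most the largest row sum times the largest column sum.*

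For (a), sum over $u$ the Cauchy–Schwarz inequality $(X\varphi)(u)^2\le\sum_{v'}X(u,v')^2\sum_{v:X(u,v)\neq0}\varphi(v)^2$. Part (b) is Schur's test.

## 3 MAIN RESULTS

### 3.1 Asymmetric noise matrix

Coherence enters our bounds only through
$$\Psi_k(t)=(Bt^\alpha)^k\min\big\{1,\ \omega\,t^{(1-\alpha)\min(k,2)}\big\},\qquad t\ge1.$$
We always have $\Psi_k(t)\le\omega(Bt)^k$, with equality when $\alpha=1$. We begin with a moment bound.

**Theorem 1.** *Let Assumption 1 hold. Let $k\ge1$, let $p\ge2$ be even, and put $q=kp$. There is a constant $C$ such that, whenever $\rho\ge\max\{(1+\epsilon)\nu,\,CBq^\alpha\}$,*
$$\|x^\top H^ky\|_{L^p}\le C\sigma\sqrt q\,\rho^{k-1}+15^k\Psi_k(q).$$
*If also $\rho\ge\sigma\sqrt n$, then $\|\operatorname{tr}H^k\|_{L^p}\le Cq\rho^k$.*

The proof dominates $H$ by a deterministic operator that records which entries a path currently has in use. This is a form of the creation, annihilation and preservation decomposition of quantum probability (Hudson and Parthasarathy, 1984). Truncated operators of this kind were recently used for matrix norms by Bandeira et al. (2026); see also Heidary (2026). We isolate the steps that add or delete a leaf of the underlying graph. These can occur only in one order, as in the inequality of Haagerup (1979), which produces the sharp rate. Every other step that adds or deletes an edge costs $\sigma\sqrt q$ in place of $\sigma\sqrt n$.

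For large $k$, moments are dominated by rare events, and Theorem 1 alone would put a logarithm of $n$ into $\rho$. We treat large $k$ with the reverse characteristic polynomial, the tool that Bordenave et al. (2022) used for the spectral radius. Define the formal power series
$$f(w)=\det(I-wH),\qquad g(w)=f(w)\sum_{k\ge1}w^k\,x^\top H^ky,$$
and the submultiplicative norm $\|\sum_m h_mw^m\|_R=\sum_m|h_m|R^m$. Like $f$, the series $g$ is multilinear in the entries of $H$. Its second moments therefore involve neither $B$ nor $\omega$.

**Lemma 2.** *Let $H$ have independent centered entries of variance at most $\sigma^2$, and let $\kappa=R\sigma\sqrt n<1$. Then*
$$\mathbb E\|f\|_R\le(1-\kappa)^{-1},\qquad\mathbb E\|g\|_R\le2\sigma R(1-\kappa)^{-2}.$$

To divide by $f$, it suffices to control a few traces.

**Lemma 3.** *Let $H$ be any square matrix. Let $\gamma>1$ and $R,s>0$, and let $L$ be an integer with $\gamma^L\ge2e^{2s}$. Suppose that*
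$$\|f\|_R\le e^s\qquad\text{and}\qquad\sum_{k=1}^LR^k|\operatorname{tr}H^k|/k\le s.$$
*Then $\operatorname{spr}(H)\le\gamma/R$, and $|x^\top H^ky|\le2e^s\|g\|_R(\gamma/R)^k$ for all $k\ge1$.*

Together these results give the main theorem.

**Theorem 2.** *Let Assumption 1 hold and let $t\ge1$. Suppose that $\nu=\sigma\sqrt n$ or that $t\ge\log n$. There is a constant $C$, depending only on $\epsilon$, for which the following holds with*
$$\rho=\max\{(1+\epsilon)\nu,\ CBt^\alpha\}.$$
*With probability at least $1-e^{-t}$, we have $\operatorname{spr}(H)\le\rho$ and*
$$|x^\top H^ky|\le C\sigma\sqrt t\,\rho^{k-1}+C^k\Psi_k(t)\qquad\text{for all }k\ge1.\tag{4}$$

**Remark 1.** Under the hypotheses of (2), take $t=40\log n$. For large $n$, the right side of (4) is at most
$$C\sigma\sqrt{\log n}\,\big((1+\epsilon)\sigma\sqrt n\big)^{k-1}+\omega(CB\log n)^k.$$
For $k\le20\log n$, Theorem 1 with $p=2$ gives the same bound for $|\mathbb E\,x^\top H^ky|$. The centered form of (2) is therefore improved in the same way.

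When the largest entry is under control, the constant in front of $B$ can also be made sharp. At fixed confidence, coherence then disappears entirely.

**Theorem 3.** *Let $H$ have independent centered entries of variance at most $\sigma^2$. Let $B>0$ and $\delta\in(0,1)$, and put $\rho=(1+\epsilon)\max\{\sigma\sqrt n,B\}$. There are $C$ and $n_0$, depending only on $\epsilon$ and $\delta$, such that the following holds for $n\ge n_0$. Outside an event of probability at most $\delta$, the inequality $\max_{i,j}|H_{ij}|\le B$ implies*
$$\operatorname{spr}(H)\le\rho\qquad\text{and}\qquad|x^\top H^ky|\le C\sigma\rho^{k-1}\quad\text{for all }k\ge1.$$

### 3.2 Sharpness

**Proposition 1.** *The following hold with a universal constant $C$.*

*(a) Let $H$ have i.i.d. $N(0,\sigma^2)$ entries and let $x\perp y$. If $\epsilon<1$, $\ 1\le k\le\epsilon n-2$ and $1\le t\le n/2$, then with probability at least $e^{-Ct}$,*
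$$|x^\top H^ky|\ge\tfrac12(1-\epsilon)^{k/2}\,\sigma\sqrt t\,(\sigma\sqrt n)^{k-1}.$$

*(b) Let $\alpha\in\{1/2,1\}$ and $t\ge\max\{1,\log(2B^2/\sigma^2)\}$. Suppose that $|x_1y_1|=\omega$. There is an $H$ satisfying Assumption 1 such that, with probability at least $e^{-Ct}$, we have $\operatorname{spr}(H)\ge Bt^\alpha$ and $|x^\top H^ky|\ge\omega(Bt^\alpha)^k$ for all $k\ge1$.*

*(c) For $\sigma\le B$, there is an $H$ as in Theorem 3, with entries bounded by $B$, such that $\operatorname{spr}(H)=B$ with probability at least $1-e^{-n\sigma^2/B^2}$.*

Thus both terms of (4) are necessary under Bernstein's condition. Both entries of the maximum defining $\rho$ are necessary in Theorems 2 and 3, and the coefficient of $\sigma\sqrt n$ cannot be less than one. For general profiles, the condition $t\ge\log n$ is needed up to a constant. Indeed, a diagonal standard Gaussian matrix has $\nu=B=1$ and spectral radius about $\sqrt{2\log n}$.

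### 3.3 Symmetric noise matrix

Independence of $H_{ij}$ and $H_{ji}$ is essential, even after centering. Let $W$ be a symmetric matrix whose entries on and above the diagonal are independent. Let each equal $\pm n^{1/4}$ with probability $n^{-1/2}/2$ for each sign, and zero otherwise. Then $\sigma=1$ and $B=n^{1/4}$. The variable $e_1^\top W^2e_1$ is $\sqrt n$ times a $\operatorname{Binomial}(n,n^{-1/2})$ variable, so by the central limit theorem it fluctuates at order $n^{3/4}$.

The right side of (2) is $O(\sqrt n\log^8n)$ in this example. Consequently the extension of (2) to symmetric matrices in Yan and Levin (2025, Theorem 4) does not hold as stated.

## 4 APPLICATIONS

### 4.1 Rank-one perturbation analysis

Let $M^\star=\lambda^\star u^\star u^{\star\top}$. Let $\lambda$ be the eigenvalue of $M$ of largest modulus, with unit eigenvector $u$.

**Theorem 4.** *Let $H$ and $t$ be as in Theorem 2, and suppose that $|\lambda^\star|\ge\max\{(1+\epsilon)\nu,CBt^\alpha\}$. Put $\zeta=1+Bt/|\lambda^\star|$. With probability at least $1-e^{-t}$, the eigenvalue $\lambda$ is real and*
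$$|\lambda-\lambda^\star|\le C\Big(\sigma\sqrt t+\zeta\,\frac{Bt\mu}{n}\Big),$$
$$\Big|a^\top\Big(u-\frac{\lambda^\star\,u^{\star\top}u}{\lambda}u^\star\Big)\Big|\le\frac C{|\lambda^\star|}\Big(\sigma\sqrt t+\zeta Bt\|a\|_\infty\sqrt{\frac\mu n}\Big).$$

When $\alpha=1$ we have $\zeta\le2$. The eigenvalue then obeys the bound that Bernstein's inequality gives for its first-order term $u^{\star\top}Hu^\star$.

In Example 1 with $t=\log n$, the hypothesis holds once $n\pi\gtrsim\mu\sqrt{\log n}$. The signal condition of Yan and Levin (2025, Theorem 5) amounts there to $n\pi\gtrsim\mu^2\log^3n$.

### 4.2 Rank-$r$ perturbation analysis

Theorem 4 follows from the case $r=1$ of the next result.

**Theorem 5.** *There are constants $C_0,C_1$, depending only on $\epsilon$, with the following property. Let $H$ and $t$ be as in Theorem 2, put $s=t+r$, and suppose that $\lambda^\star_{\min}\ge\max\{(1+\epsilon)\nu,C_0Bs^\alpha\}$. Define*
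$$\eta(\omega)=C_1\Big[\sigma\sqrt s+\min\big\{Bs^\alpha,\ \omega Bs(1+Bs/\lambda^\star_{\min})\big\}\Big],$$
*and set $\Delta=\eta(\|U^\star\|_{2,\infty}^2)$ and $\Delta_a=\eta(\|a\|_\infty\|U^\star\|_{2,\infty})$. With probability at least $1-e^{-t}$:*

*(a) The $r$ eigenvalues of $M$ of largest modulus lie in the union of the discs $\{|z-\lambda_j^\star|<\Delta\}$. Each connected component of the union contains as many of them as it contains centers, counting multiplicity. A component with a single center contains a real eigenvalue.*

*(b) If $\lambda$ is one of these eigenvalues and $u$ is a corresponding unit eigenvector, then $|a^\top(u-\lambda^{-1}M^\star u)|\le\Delta_a/|\lambda|$.*

*Suppose instead that $H$ is as in Theorem 3, that $\lambda^\star_{\min}\ge(1+\epsilon)\max\{\sigma\sqrt n,B\}$, and that $n\ge n_0(\epsilon,\delta,r)$. Then (a) and (b) hold with $\Delta=\Delta_a=C(\epsilon,\delta,r)\sigma$, with probability at least $1-\delta-\mathbb P(\max_{i,j}|H_{ij}|>B)$.*

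Unlike Theorems 6 and 7 of Yan and Levin (2025), these bounds involve no condition number and require no eigengap. For heteroskedastic Gaussian noise they give $\Delta\le C\sigma\sqrt{t+r}$ at every coherence. In rank one and at fixed confidence, this matches the minimax lower bound of order $\sigma$ in Chen et al. (2021, Lemma 4).

## 5 DISCUSSION

Theorem 2 shows that the powers of an asymmetric noise matrix satisfy Bernstein's inequality, with growth governed by the radius of the circular law. Four questions are not settled here.

- We have not optimized the constants as $\epsilon\to0$.
- For bounded entries, Theorem 3 reaches a smaller radius than Theorem 2 in the sparsest regime, but it does not give optimal tails there.
- For a fixed variance profile, $\nu^2$ can exceed the spectral radius of $(\sigma_{ij}^2)$, which is the natural candidate for the squared threshold.
- Section 3.3 shows that symmetric noise requires a bound of a different form.

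## A PROOF OF THEOREM 1

We dominate the moments of $H$ by those of a nonnegative block matrix $T$. We then split $T$ into five parts and bound the words in these parts.

**Step 1. Domination.** Let $J_{ij}$ be the symmetric matrix indexed by $\mathbb N_0=\{0,1,\dots\}$ with
$$J_{ij}(0,1)=J_{ij}(1,0)=\sigma_{ij},\qquad J_{ij}(l,l')=3B\max(l,l')^\alpha\quad(l,l'\ge1,\ |l-l'|\le1),$$
and all other entries zero. We claim that
$$|\mathbb EH_{ij}^m|\le J_{ij}^m(0,0)\qquad(m\ge0).\tag{A.1}$$
This is clear for $m\le1$.

- For $m=2h\geq 2$, the path $0,1,\dots,h,\dots,1,0$ has weight $\sigma_{ij}^2(3B)^{m-2}(h!)^{2\alpha}$. Also $m!/2\le4^{h-1}(h!)^2\le 3^{m-2}(h!)^2$.
- For $m=2h+1\geq 3$, one pause at level $h$ gives weight $\sigma_{ij}^2(3B)^{m-2}(h\,(h!)^2)^{\alpha}$. Also $m!/2\le3h\cdot4^{h-1}(h!)^2\le 3^{m-2}h\,(h!)^2$.

Since $\alpha\le1$, Assumption 1 now gives (A.1).

A *configuration* is an array $c\in\mathbb N_0^{n\times n}$ with $|c|:=\sum c_{ij}\le q$. Let $T_{ij}$ be the matrix indexed by configurations with $T_{ij}(c',c)=J_{ij}(c'_{ij},c_{ij})$ if $c$ and $c'$ agree off $(i,j)$, and zero otherwise. A path of $q$ steps from the zero array never violates the constraint $|c|\le q$. Hence, if the pair $(i,j)$ occurs $m_{ij}$ times among $(i_1,j_1),\dots,(i_q,j_q)$, independence and (A.1) give
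$$|\mathbb E\,H_{i_1j_1}\cdots H_{i_qj_q}|\le\prod_{i,j}J_{ij}^{m_{ij}}(0,0)=(T_{i_1j_1}\cdots T_{i_qj_q})(0,0).$$

Let $T$ be the block matrix $(T_{ij})$. Let $\mathbf x=|x|\otimes I$ and $\mathbf y=|y|\otimes I$, with absolute values taken entrywise. Both have norm one. Expand the $p$-th powers, and bound the $(0,0)$ entry of a matrix by its norm. This yields
$$\|x^\top H^ky\|_{L^p}\le\|\mathbf x^\top T^k\mathbf y\|,\qquad\|\operatorname{tr}H^k\|_{L^p}\le\Big\|\sum_i(T^k)_{ii}\Big\|.\tag{A.2}$$

**Step 2. Five kinds of steps.** A pair $(i,j)$ is *occupied* in $c$ if $c_{ij}\ge1$. Let $V(c)$ be the set of indices that belong to an occupied pair, so that $|V(c)|\le2|c|$.

We read a nonzero entry $T_{ij}(c',c)$ as a step from $(j,c)$ to $(i,c')$ that uses the pair $(i,j)$. The step is *opening* if $c_{ij}=0$, *closing* if $c'_{ij}=0$, and *neutral* otherwise. An opening step is *fresh* if $i\notin V(c)\cup\{j\}$. A closing step is *fresh* if $j\notin V(c')\cup\{i\}$. Write
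$$T=F^++F^-+K^++K^-+N.$$
Here $F^+$ and $F^-$ contain the fresh opening and fresh closing steps. The matrices $K^+$ and $K^-$ contain the other opening and closing steps, and $N$ contains the neutral steps.

After the relabelling $c\mapsto c^\top$, the matrix $T^\top$ is the matrix $T$ built from the profile $(\sigma_{ji})$. This *reversal* exchanges opening and closing steps, and it preserves freshness.

After a fresh opening step from $j$ to $i$, the only occupied pair containing $i$ is $(i,j)$, with $j\ne i$. The next step uses a pair $(\cdot,i)$, which is unoccupied. Together with reversal, this proves:

> (∗) A fresh opening step can be followed only by an opening step. A fresh closing step can be preceded only by a closing step.

In particular, $NF^+=F^-F^+=F^-N=0$.

**Step 3. Norms of the parts.** We show that
$$\|F^\pm\|\le\nu,\qquad\|K^\pm\|\le\sigma\sqrt{3q},\qquad\|N\|\le15Bq^\alpha,\qquad\|\mathbf x^\top F^+\|,\ \|F^-\mathbf y\|\le\sigma\sqrt q.\tag{A.3}$$
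By reversal, we need not treat the steps that decrease $|c|$.

Each row of $F^+$ has at most one nonzero entry. Lemma 1(a) therefore gives $\|F^+\|^2\le\max_j\sum_i\sigma_{ij}^2$.

A nonzero column $(j,c)$ of $K^+$ has $|c|\le q-1$. It meets at most $|V(c)|+1\le2q$ rows $(i,c')$, and these have distinct $i$. Each such row has at most $1+\sum_lc_{il}$ nonzero entries, all at most $\sigma$. So Lemma 1(a) gives $\|K^+\|^2\le\sigma^2(2q+|c|)\le3q\sigma^2$.

Split $N$ into three parts according to whether $|c|$ increases, stays fixed or decreases. In the increasing part, a column $(j,c)$ meets rows $(i,c')$ with distinct $i$ and with $c'\le2c$ entrywise. The squared norms of these rows sum to at most
$$9B^2\sum_{i,l}(2c_{il})^{2\alpha}\le36B^2q^{2\alpha},$$
because $1\le2\alpha\le2$. This part has norm at most $6Bq^\alpha$, and so does the decreasing part. The same argument with $c'=c$ bounds the remaining part by $3Bq^\alpha$.

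Each row of $\mathbf x^\top F^+$ has at most $q$ nonzero entries. Each column has squared norm at most $\sigma^2\sum_ix_i^2=\sigma^2$. Applying Lemma 1(a) to the transpose completes the proof of (A.3).

We need one more estimate for $N$. For every $c$,
$$\sum_{i,j}\sum_{c'}N_{ij}(c',c)\le\sum_{c_{ij}\ge1}3B(3c_{ij}+1)\le12Bq.$$
Each block $N_{ij}$ is symmetric, so Lemma 1(b) gives
$$\|\mathbf x^\top N\mathbf y\|\le12Bq\,\omega,\qquad\|\mathbf x^\top N\|\le12Bq\|x\|_\infty,\qquad\|N\mathbf y\|\le12Bq\|y\|_\infty.$$
Use the first bound for $k=1$, and the other two for the outer factors when $k\ge2$. Together with $\|N\|\le 15Bq^\alpha$, this gives
$$\|\mathbf x^\top N^k\mathbf y\|\le15^k\Psi_k(q).\tag{A.4}$$

**Step 4. Summing the words.** Put $S=F^++N+F^-$ and $K=K^++K^-$. Define
$$A=(2/\epsilon)^3,\qquad\theta=4A\sigma\sqrt q/\rho.$$
Take $C\ge8A$ in the hypothesis on $\rho$. Then $A\|K\|/\rho\le\theta\le1/2$, and $F^+,N,F^-$ all have norm at most $\rho/(1+\epsilon)$. By (∗),
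$$S^k=\sum_{k_1+k_2+k_3=k}(F^+)^{k_1}N^{k_2}(F^-)^{k_3}.\tag{A.5}$$
It follows that $\sum_{k\ge0}\rho^{-k}\|S^k\|\le\big(1-(1+\epsilon)^{-1}\big)^{-3}\le A$.

Now expand $T^k=(S+K)^k$. A word with exactly $l$ letters $K$ consists of $l+1$ powers of $S$ separated by these letters. The sum of all such words thus has norm at most $\rho^kA^{l+1}(\|K\|/\rho)^l\le A\theta^l\rho^k$. Let $Y_j$ be the sum of the words with at least $j$ letters $K$. Then
$$\|Y_j\|\le2A\theta^j\rho^k.\tag{A.6}$$

**Step 5. The bilinear form.** We have $T^k=S^k+Y_1$, and $\|Y_1\|\le8A^2\sigma\sqrt q\,\rho^{k-1}$. Every term of (A.5) other than $N^k$ begins with $F^+$ or ends with $F^-$. By (A.3), these terms contribute to $\|\mathbf x^\top T^k\mathbf y\|$ at most
$$\binom{k+2}2\sigma\sqrt q\Big(\frac\rho{1+\epsilon}\Big)^{k-1}\le3A\sigma\sqrt q\,\rho^{k-1}.$$
Here we used $\binom{k+2}2\le3\binom{k+1}2$ and $\sum_{k\ge1}\binom{k+1}2(1+\epsilon)^{1-k}\le A$. Equations (A.2) and (A.4) give the first assertion.

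**Step 6. The trace.** Consider a sequence of $k$ steps from $(i,c)$ to $(i,c')$. Suppose that $i\notin V(c)$. Then the first step is opening, and we claim that the last step of the initial run of opening steps is not fresh.

If another step follows the run, the claim follows from (∗). Otherwise the last step arrives at $i$. It then either starts at $i$, when $k=1$, or finds $i$ in the pair occupied by the first step. In neither case is it fresh.

Thus $i\notin V(c)$ forces a step of $K^+$. By reversal, $i\notin V(c')$ forces a step of $K^-$. Let $P_i$ be the coordinate projection onto the configurations with $i\in V(c)$, and let $Q_i=I-P_i$. We have shown that
$$(T^k)_{ii}=P_i(Y_0)_{ii}P_i+P_i(Y_1)_{ii}Q_i+Q_i(Y_1)_{ii}P_i+Q_i(Y_2)_{ii}Q_i.$$
Every unit vector $\varphi$ satisfies $\sum_i\|P_i\varphi\|_2^2\le2q$ and $\sum_i\|Q_i\varphi\|_2^2\le n$. Test the identity against two unit vectors, sum over $i$, and apply Cauchy–Schwarz and (A.6). The result is
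$$\Big\|\sum_i(T^k)_{ii}\Big\|\le2A\rho^k\big(\sqrt{2q}+\theta\sqrt n\big)^2.$$
If $\rho\ge\sigma\sqrt n$, then $\theta\sqrt n\le4A\sqrt q$. The second assertion follows from (A.2). ∎

## B PROOF OF THEOREM 2

Put
$$\gamma=(1+\epsilon)^{1/6},\qquad L=\lceil Dt\rceil,\qquad\rho_0=\max\{\nu,D'Bt^\alpha\}.$$
We choose $D$ large in terms of $\epsilon$, and then $D'\geq 1$ large in terms of $\epsilon$ and $D$. The constants $C_1,C_2,\dots$ in this proof depend on neither $D$ nor $D'$. The constant $C$ of the theorem is chosen last, so that $\rho\ge\gamma^6\rho_0$.

**Step 1. Powers $k\le L$.** Let $\tau=3t+\log(5/(\gamma-1))$. Let $p_k$ be the least positive even integer with $\gamma^{kp_k}\ge e^\tau$. Then $q_k:=kp_k\le C_1(t+k)$. For any random variables $Z_k$, Markov's inequality gives
$$\sum_{k\ge1}\mathbb P\big(|Z_k|>\gamma^{2k}\|Z_k\|_{L^{p_k}}\big)\le\sum_{k\ge1}\gamma^{-2kp_k}\le\sum_{k\geq1} e^{-\tau}\gamma^{-k}=e^{-3t}/5.\tag{B.1}$$

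Choose $D'$ so large that Theorem 1 applies to every $(k,p_k)$ with $k\le L$, with $\gamma$ in place of $1+\epsilon$ and $\gamma\rho_0$ in place of $\rho$. Require also that $15Bq_k^\alpha\le\rho_0$ for these $k$. The factor $\sqrt{q_k/t}$ is at most a constant times $\gamma^k$. So, outside an event of probability $e^{-3t}/5$,
$$|x^\top H^ky|\le C_2\sigma\sqrt t\,(\gamma^4\rho_0)^{k-1}+(15\gamma^2)^k\Psi_k(q_k)\qquad(k\le L).\tag{B.2}$$
We have $q_k\le C_1(D+2)t$ for $k\le L$, and $\Psi_k(bt)\le b^k\Psi_k(t)$ for $b\ge1$. Hence (B.2) implies (4) for $k\le L$.

**Step 2. Powers $k>L$ when $\nu=\sigma\sqrt n$.** Let $R=1/(\gamma^4\rho_0)$. By (B.1) and the trace bound of Theorem 1, outside an event of probability $e^{-3t}/5$,
$$\sum_{k=1}^L\frac{R^k|\operatorname{tr}H^k|}k\le C_3\sum_{k\ge1}\frac{t+k}k\gamma^{-k}\le C_4t.$$
By Lemma 2 and Markov's inequality, outside an event of probability $2e^{-t}/5$,
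$$\|f\|_R\le C_5e^t,\qquad\|g\|_R\le C_5e^t\sigma R.$$

The two bounds required by Lemma 3 therefore hold with $s=C_6t$, where $C_6\ge1$ does not depend on $D$. Choose $D$ so that $\gamma^L\ge2e^{2s}$. Lemma 3 gives $\operatorname{spr}(H)\le\gamma^5\rho_0$. For $k>L$ we have $2e^{s+t}\le\gamma^{k-1}$, so the lemma also gives
$$|x^\top H^ky|\le2\gamma C_5e^{s+t}\sigma(\gamma^5\rho_0)^{k-1}\le\gamma C_5\,\sigma(\gamma^6\rho_0)^{k-1}.$$
The total failure probability is less than $e^{-t}$.

**Step 3. Powers $k>L$ when $t\ge\log n$.** Apply (B.2) also to the $n^2$ pairs of coordinate vectors. This adds at most $e^{-t}/5$ to the failure probability. Since $\sigma\sqrt t\le\rho_0$ and $15Bq_k^\alpha\le\rho_0$, we obtain
$$\|H^k\|\le C_7n(\gamma^4\rho_0)^k\qquad(0\le k\le L).$$
Choose $D$ so that $\gamma^L\ge C_7e^{2t}\ge C_7n^2$. Then $\|H^L\|\le(\gamma^5\rho_0)^L$. By submultiplicativity, $\|H^k\|\le C_7n(\gamma^5\rho_0)^k$ for all $k$. Hence $\operatorname{spr}(H)\le\rho$, and $\|H^k\|\le\rho^k/n$ for $k>L$.

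It remains to check that the right side of (4) is at least $\rho^k/n$. If $\rho=(1+\epsilon)\nu\le2\sigma\sqrt n$, its first term suffices. If $\rho=CBt^\alpha$, its second term is at least $\omega\rho^k\ge\rho^k/n$. ∎

## C PROOF OF THEOREM 3

Let $\rho_0=\max\{\sigma\sqrt n,B\}$ and $\tilde H_{ij}=H_{ij}\mathbf 1\{|H_{ij}|\le\rho_0\}$. Then
$$|\mathbb E\tilde H_{ij}^m|\le\sigma^2\rho_0^{m-2}\le\rho_0^m/n\qquad(m\ge1).$$
For $m=1$ this uses $\mathbb EH_{ij}=0$ and $\mathbb E|H_{ij}|\mathbf 1\{|H_{ij}|>\rho_0\}\le\sigma^2/\rho_0$.

Expand $\mathbb E(\operatorname{tr}\tilde H^k)^2$ over pairs of closed directed walks of length $k$. Group the pairs by the pattern of coincidences among their $2k$ indices. A pattern with $n_V$ distinct vertices and $n_E$ distinct directed edges contributes at most $n^{n_V-n_E}\rho_0^{2k}$.

Every vertex has an incoming and an outgoing edge, so $n_E\ge n_V$. If equality holds, the graph is a disjoint union of directed cycles, and each walk winds around one of them. If the two cycles differ, their lengths determine the pattern. If they coincide, the length and the offset between the starting points determine it. There are thus at most $2k^2$ patterns with $n_E=n_V$, and at most $(2k)^{2k}$ patterns in all. For $n\ge(2k)^{2k}$ we conclude that
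$$\mathbb E(\operatorname{tr}\tilde H^k)^2\le(2k^2+1)\rho_0^{2k}\le4k^2\rho_0^{2k}.$$

Let $\gamma=\sqrt{1+\epsilon}$ and $R=1/(\gamma\rho_0)$. For every $L$ with $n\ge(2L)^{2L}$,
$$\mathbb E\sum_{k=1}^LR^k|\operatorname{tr}\tilde H^k|/k\le2/(\gamma-1).$$
Apply Lemma 2 to $H$ itself, and use Markov's inequality. We find $s=s(\epsilon,\delta)$, independent of $L$, such that with probability at least $1-\delta$ the last sum, $\|f\|_R$ and $\|g\|_R/(\sigma R)$ are all at most $s$.

Choose $L$ with $\gamma^L\ge2e^{2s}$, and put $n_0=(2L)^{2L}$. If $\max|H_{ij}|\le B$, then $\tilde H=H$. Lemma 3 gives both conclusions, since $\gamma/R=\rho$. ∎

## D PROOF OF PROPOSITION 1

(a) Take $\sigma=1$ and $v_0=y$. Let $\chi_lv_l$ be the component of $Hv_{l-1}$ orthogonal to $v_0,\dots,v_{l-1}$, where $\chi_l\ge0$ and $\|v_l\|_2=1$. Given $Hv_0,\dots,Hv_{l-2}$, the vector $Hv_{l-1}$ is standard Gaussian. The $\chi_l^2$ are therefore independent chi-square variables with $n-l$ degrees of freedom. By induction, $v_k^\top H^ky=\chi_1\cdots\chi_k$. Moreover,
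$$\mathbb E(\chi_1\cdots\chi_k)^{-2}=\prod_{l=1}^k(n-l-2)^{-1}\le((1-\epsilon)n)^{-k}.$$
So with probability at least $1/2$, the projection of $H^ky$ onto $y^\perp$ has length at least $\frac12((1-\epsilon)n)^{k/2}$.

By orthogonal invariance, the direction of this projection is uniform and independent of its length. Its inner product with $x$ is distributed as $\xi_1/\|\xi\|_2$, where $\xi$ is standard Gaussian in $\mathbb R^{n-1}$. This ratio is at least $\sqrt{t/n}$ when $\xi_1\ge2\sqrt t$ and $\sum_{i\ge2}\xi_i^2\le2n$. That event has probability at least $e^{-Ct}$.

(b) Let $H=B\beta\xi\,e_1e_1^\top$, where $\beta$ is Bernoulli with mean $\sigma^2/(2B^2)\ge e^{-t}$. The independent variable $\xi$ has density $e^{-|u|}/2$ if $\alpha=1$, and is standard Gaussian if $\alpha=1/2$. Its even moments are $m!$ and $(m-1)!!\le\sqrt{m!/2}$, respectively, so Assumption 1 holds. The conclusions hold on the event $\{\beta=1,\ |\xi|\ge t^\alpha\}$, which has probability at least $e^{-Ct}$.

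(c) Let $H$ be diagonal. Let its diagonal entries independently equal $\pm B$ with probability $\sigma^2/(2B^2)$ for each sign, and zero otherwise. All of them vanish with probability at most $e^{-n\sigma^2/B^2}$. ∎

## E PROOFS FOR SECTION 4

**Step 1. Resolvent bounds.** Put $\gamma=(1+\epsilon)^{1/3}$ and $\rho_1=\lambda^\star_{\min}/\gamma$. Take a $1/4$-net of the unit sphere of $\mathbb R^r$ with at most $9^r$ points. The norm of a real bilinear or linear form is at most twice its largest absolute value on the net.

Apply Theorem 2, with $\gamma$ in place of $1+\epsilon$ and $6s$ in place of $t$, to the pairs $(U^\star v,U^\star v')$ and $(a,U^\star v')$ for $v,v'$ in the net. The total failure probability is at most $2\cdot81^re^{-6s}\le e^{-t}$. Note that $\|U^\star v\|_\infty\le\|U^\star\|_{2,\infty}$.

If $C_0$ is large, the radius in Theorem 2 satisfies $\rho\le\rho_1/\gamma$. The term $C^k\Psi_k(6s)$ is at most $CB(6s)^\alpha\rho^{k-1}$. It is also at most $6C\omega Bs$ for $k=1$, and at most $\omega(6CBs)^2\rho^{k-2}$ for $k\ge2$.

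Let $G(z)=(zI-H)^{-1}-z^{-1}I=\sum_{k\ge1}z^{-k-1}H^k$. Summing the geometric series, we obtain for a suitable $C_1$ and all $|z|\ge\rho_1$,
$$\|U^{\star\top}G(z)U^\star\|\le\frac\Delta{2|z|^2},\qquad\|a^\top G(z)U^\star\|\le\frac{\Delta_a}{2|z|^2}.\tag{E.1}$$
The constant $C_1$ does not depend on $C_0$, and $\Delta\le2C_1Bs^\alpha$. Increasing $C_0$ therefore ensures that
$$\Delta\le(\gamma-1)\rho_1<\rho_1.\tag{E.2}$$

For the last assertion of Theorem 5, use Theorem 3 on the same net, with $\delta/(2\cdot81^r)$ in place of $\delta$. This gives (E.1) with $\Delta=\Delta_a=C(\epsilon,\delta,r)\sigma$. Then (E.2) holds for large $n$, because $\rho_1\ge\sigma\sqrt n$. The rest of the proof is deterministic and covers both cases.

**Step 2. Eigenvalues.** For $\theta\in[0,1]$ and $|z|\ge\rho_1$, define
$$\phi_\theta(z)=\det\big((\Lambda^\star)^{-1}-z^{-1}I-\theta\,U^{\star\top}G(z)U^\star\big).$$
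Sylvester's identity gives $\det(zI-M)=\det(zI-H)\det(\Lambda^\star)\,\phi_1(z)$. Since $\operatorname{spr}(H)<\rho_1$, the zeros of $\phi_1$ are exactly the eigenvalues of $M$ of modulus at least $\rho_1$. The zeros of $\phi_0$ are the $\lambda_j^\star$.

Suppose that $\phi_\theta(z)=0$. By (E.1), some $j$ satisfies $|1/\lambda_j^\star-1/z|\le\Delta/(2|z|^2)$. Hence
$$|z-\lambda_j^\star|\le\frac{\Delta|\lambda_j^\star|}{2|z|}\le\frac\Delta2+\frac\Delta{2|z|}|z-\lambda_j^\star|.$$
By (E.2), this forces $|z-\lambda_j^\star|<\Delta$. Again by (E.2), these discs lie in $\{|z|>\rho_1\}$.

No $\phi_\theta$ vanishes on the boundary of the union of the discs. By the argument principle, the number of zeros in each component does not depend on $\theta$. An eigenvalue that is alone in a disc is real, because the disc and the spectrum of $M$ are invariant under conjugation. This proves (a).

**Step 3. Eigenvectors.** Let $Mu=\lambda u$ with $|\lambda|\ge\rho_1$, and put $v=\Lambda^\star U^{\star\top}u$. Then $(\lambda I-H)u=U^\star v=M^\star u$, so
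$$u=\lambda^{-1}U^\star v+G(\lambda)U^\star v.$$
Multiplying by $U^{\star\top}$ and using (E.1) and (E.2), we get $1\ge\|v\|_2/(2|\lambda|)$. Multiplying instead by $a^\top$ and using (E.1) gives (b).

Theorem 4 follows on taking $r=1$, since then $s\le2t$ and $|\lambda|\ge|\lambda^\star|/\gamma$. ∎

## F PROOFS OF LEMMAS 2 AND 3

*Proof of Lemma 2.* Distinct square-free monomials in the entries of $H$ are orthogonal in $L^2$. Every monomial of a minor determines that minor's row and column sets. Hence distinct minors are orthogonal, and an $m\times m$ minor has second moment at most $m!\sigma^{2m}$.

The coefficient of $w^m$ in $f$ is $(-1)^m\sum_{|\mathcal I|=m}\det H_{\mathcal I,\mathcal I}$. Its second moment is at most $\binom nmm!\sigma^{2m}\le(n\sigma^2)^m$. Summing over $m$ gives the first bound.

Next, $g=x^\top Zy$ with $Z=wH\operatorname{adj}(I-wH)$. By Jacobi's formula,
$$Z_{ij}=-\sum_lH_{il}\,\frac{\partial f}{\partial H_{jl}}.$$
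The operator $\sum_lH_{il}\,\partial/\partial H_{jl}$ annihilates $\det H_{\mathcal I,\mathcal I}$ unless $j\in\mathcal I$, in which case it replaces row $j$ by row $i$. The result is the same minor if $i=j$, and zero if $i\in\mathcal I\setminus\{j\}$. If $i\notin\mathcal I$, it is $\pm\det H_{(\mathcal I\setminus\{j\})\cup\{i\},\,\mathcal I}$.

The coefficient of $w^m$ in $Z_{ij}$ is therefore a signed sum of at most $\binom{n-1}{m-1}$ distinct minors. Its second moment is at most $mn^{m-1}\sigma^{2m}$. For $i\ne j$, each of these minors determines the pair $(i,j)$, so different off-diagonal entries have orthogonal coefficients. We treat the diagonal by the triangle inequality. The coefficient $g_m$ of $g$ then satisfies
$$\|g_m\|_{L^2}\le\Big[\Big(\sum_{i\ne j}x_i^2y_j^2\Big)^{1/2}+\sum_i|x_iy_i|\Big]\sqrt m\,\sigma(\sigma\sqrt n)^{m-1}\le2m\sigma(\sigma\sqrt n)^{m-1}.$$
Multiplying by $R^m$ and summing over $m\ge1$ gives the second bound. ∎

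*Proof of Lemma 3.* As formal power series, $f=\exp(-\sum_{k\ge1}w^k\operatorname{tr}H^k/k)$. Let
$$h=\exp\Big(\sum_{k=1}^Lw^k\operatorname{tr}H^k/k\Big),$$
so that $\|h\|_R\le e^s$. The series $fh-1$ has only terms of degree greater than $L$. Therefore
$$\|fh-1\|_{R/\gamma}\le\gamma^{-L}\|fh\|_R\le\gamma^{-L}e^{2s}\le1/2.$$
It follows that $f$ has no zero in $\{|w|\le R/\gamma\}$, which gives the bound on $\operatorname{spr}(H)$. It also follows that $1/f=h\sum_{j\ge0}(1-fh)^j$ satisfies $\|1/f\|_{R/\gamma}\le2e^s$. Finally,
$$\sum_{k\ge1}(R/\gamma)^k|x^\top H^ky|=\|g/f\|_{R/\gamma}\le2e^s\|g\|_R.\qquad∎$$
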